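\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\sP}{\ensuremath{\#\mathsf{P}}}

\begin{document}
\begin{center}
{\Large\bf Rectangular Young diagrams and the complexity of\\[2pt]
correlators in the Gaussian Hermitian matrix model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We express every correlator of degree $2m$ in the $N\times N$ Gaussian Hermitian matrix model through $m+1$ symmetric group characters of rectangular shape. Modulo any odd integer, a single rectangle is enough. From this congruence we determine when the correlators admit an effective formula: at a fixed algebraic value of $N$, their evaluation takes polynomial time if $N\in\mathbb Z$, and is \sP-hard otherwise.
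\end{abstract}

{\small Keywords: Matrix Models, Symmetric Group Characters, Computational Complexity}

\section{Introduction}

The correlators of the Gaussian Hermitian matrix model count ribbon graphs with prescribed valencies, and many exact expressions for them are available. The 1-point and 2-point functions were found in \cite{HZ,MS2}. For any number of traces there are the contour integrals of Br\'ezin and Hikami \cite{BH,MS3} and the matrix resolvent formula of Dubrovin and Yang \cite{DY}; see \cite{MO} for recent work in terms of Laguerre polynomials. A correlator of total degree $2m$ is also a sum of characters over all Young diagrams with $2m$ boxes \cite{DFI,MM}. Starting from the $W$-representation \cite{MS1}, Kang, Wu, Yan, Yang and Zhao constructed Virasoro constraints from the operator $\hat W_{-2}$ and expressed the correlators through the coefficients of $(\hat W_{-2})^m$ \cite{Kang}. When the number of traces is unrestricted, the length of each of these general expressions grows faster than every power of $m$. To our knowledge, it has remained open whether there is a formula that can be evaluated in polynomial time.

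In this letter we replace the sum over all Young diagrams by a sum over $m+1$ rectangles with explicit coefficients, and by one rectangle modulo any odd integer. We then use the congruence to settle the question of effectiveness for every algebraic value of $N$. The closest earlier results known to us are Stanley's formula \cite{Stanley}, which identifies rectangular characters on classes padded by fixed points with correlators of the complex Wishart model, and the \sP-hardness of characters of unrestricted shape \cite{Hepler,IPP}. The latter does not carry over to a weighted sum of characters such as a Gaussian correlator. The form of our answer, an explicit set of easy parameter values with hardness everywhere else, is familiar from the Tutte polynomial \cite{JVW}.

\section{A deformation of the Gaussian Hermitian matrix model}

With the measure normalized by $\langle1\rangle=1$, the partition function and the correlators are
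\begin{equation}
Z_G=\int_{N\times N}d\phi\,
\exp\Big(-\frac12\tr\phi^2+\sum_{k\geqslant0}t_k\tr\phi^k\Big),
\qquad
C_\mu(N)=\langle\tr\phi^{\mu_1}\cdots\tr\phi^{\mu_l}\rangle ,
\end{equation}
where $\mu=(\mu_1,\dots,\mu_l)$ is a nonempty list of positive integers. Correlators of odd degree vanish, so we always take $|\mu|=\mu_1+\cdots+\mu_l=2m$.

Fix a permutation $\sigma$ of cycle type $\mu$. By Wick's theorem, $C_\mu(N)=\sum_\alpha N^{\mathrm{cyc}(\alpha\sigma)}$, where $\alpha$ runs over the $(2m-1)!!$ products of $m$ disjoint transpositions and $\mathrm{cyc}$ counts cycles. Each transposition changes the number of cycles by $\pm1$. Therefore
\begin{equation}\label{wick}
C_\mu\in N\mathbb Z[N],\qquad \deg C_\mu\leqslant m+l,\qquad
C_\mu(-N)=(-1)^{m+l}C_\mu(N).
\end{equation}
This polynomial defines the correlator for every complex $N$. In the rest of this section $N$ is a positive integer.

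We introduce a parameter $P$ and the linear functional
\begin{equation}\label{LP}
L_P(x^{2k})=\prod_{j=1}^k(2j-1-P),\qquad L_P(x^{2k+1})=0 .
\end{equation}
On polynomials in $x_1,\dots,x_N$ it acts in each variable. Write $\Delta=\prod_{i<j}(x_i-x_j)$, $p_k=\sum_ix_i^k$ and $p_\mu=p_{\mu_1}\cdots p_{\mu_l}$, and define
\begin{equation}\label{def}
C_\mu(N;P)=\frac{L_P(\Delta^2p_\mu)}{L_P(\Delta^2)} .
\end{equation}
Since $L_0$ is the standard Gaussian average, the eigenvalue form of the matrix integral gives $C_\mu(N;0)=C_\mu(N)$.

The dependence on $P$ is controlled by the generalized Hermite polynomials \cite{Rosenblum}, whose construction we repeat briefly. Set
\begin{equation}
\gamma_j=\begin{cases}j,&j\text{ even},\\ j-P,&j\text{ odd},\end{cases}
\qquad Tx^j=\gamma_jx^{j-1},\qquad \pi_j=e^{-T^2/2}x^j .
\end{equation}
Checking on monomials, one finds $L_P(f)=(e^{T^2/2}f)(0)$. The relation $\gamma_{j+1}-\gamma_{j-1}=2$ gives $[T^2,x]=2T$, and hence $e^{T^2/2}xe^{-T^2/2}=x+T$. The monic polynomials $\pi_j$ thus satisfy
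\begin{equation}\label{rec}
x\pi_j=\pi_{j+1}+\gamma_j\pi_{j-1},\qquad L_P(\pi_j)=\delta_{j,0}.
\end{equation}
Iterating (\ref{rec}), we see that $L_P(x^i\pi_j)$ vanishes for $i<j$ and equals $\gamma_1\cdots\gamma_j$ for $i=j$. In other words, $L_P(\pi_i\pi_j)=\delta_{i,j}\,\gamma_1\cdots\gamma_j$.

Put $\Pi=\det(\pi_{j-1}(x_i))_{i,j=1}^N=\pm\Delta$. For a symmetric polynomial $f$, antisymmetry gives
\begin{equation}\label{slater}
L_P(\Delta^2f)=N!\,L_P\big(\pi_0(x_1)\cdots\pi_{N-1}(x_N)\,f\,\Pi\big).
\end{equation}
For $f=1$ this is
\begin{equation}\label{norm}
L_P(\Delta^2)=N!\prod_{j=1}^{N-1}\gamma_j^{\,N-j}.
\end{equation}
For $f=p_\mu$ it shows that $C_\mu(N;P)$ is the coefficient of $\pi_0(x_1)\cdots\pi_{N-1}(x_N)$ when $p_\mu\Pi$ is expanded in products of the $\pi_j$. This expansion is obtained by applying (\ref{rec}) $2m$ times. Each step either raises an index, with weight $1$, or lowers an index, with weight some $\gamma_j$. The sum of the indices must return to $N(N-1)/2$, so exactly $m$ steps are lowering ones. Thus $C_\mu(N;P)$ is an integer combination of products of $m$ factors $\gamma_j$, and
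\begin{equation}\label{poly}
C_\mu(N;P)\in\mathbb Z[P],\qquad \deg_PC_\mu(N;P)\leqslant m .
\end{equation}

We now take $P$ to be an odd integer larger than $N$, so that (\ref{norm}) is nonzero, and put
\begin{equation}
a=P-N,\qquad M=\frac{Na}{2},\qquad h=\frac{P-1}{2}.
\end{equation}
All three are integers. For such $P$ the functional becomes a coefficient extraction,
\begin{equation}\label{coef}
L_P(f)=(-2)^hh!\,[x^{P-1}]\,f(x)e^{-x^2/2}.
\end{equation}
Indeed, for $f=x^{2k}$ the right-hand side is $(-2)^kh(h-1)\cdots(h-k+1)$, which agrees with (\ref{LP}), and for odd $f$ it is zero.

Let $\chi^{N\times a}$ be the irreducible character of $S_{Na}$ whose Young diagram has $N$ rows of length $a$. The Frobenius formula \cite[I.7]{Mac} states that for a cycle type $\nu$ of size $Na$,
\begin{equation}\label{frob}
\chi^{N\times a}(\nu)=[x_1^{a+N-1}x_2^{a+N-2}\cdots x_N^{a}]\,\Delta\,p_\nu .
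\end{equation}
The monomial $x_1^0x_2^1\cdots x_N^{N-1}$ occurs in $\Delta$ with the sign $(-1)^{N(N-1)/2}$. Expanding one factor $\Delta$ and using antisymmetry, we get
\begin{equation}\label{frob2}
[(x_1\cdots x_N)^{P-1}]\,\Delta^2p_\nu=(-1)^{N(N-1)/2}N!\,\chi^{N\times a}(\nu).
\end{equation}

Apply (\ref{coef}) to each variable in $\Delta^2p_\mu$. Because $N(P-1)=N(N-1)+2M$, only the term $(-p_2/2)^{M-m}/(M-m)!$ of $e^{-p_2/2}$ contributes, and nothing contributes if $m>M$. With (\ref{frob2}) and $hN-M=N(N-1)/2$, we obtain
\begin{equation}
L_P(\Delta^2p_\mu)=N!\,(h!)^N\,2^{N(N-1)/2}\,
\frac{(-2)^m\chi^{N\times a}(\mu,2^{M-m})}{(M-m)!},
\end{equation}
where $(\mu,2^{M-m})$ is $\mu$ with $M-m$ further parts equal to $2$. Division by (\ref{norm}) yields
\begin{equation}\label{rect}
C_\mu(N;P)=\frac{(-2)^m\,\chi^{N\times(P-N)}(\mu,2^{M-m})}{(M-m)!\,H_{N,P}},
\qquad
H_{N,P}=\frac1{(h!)^N}\prod_{j=1}^{N-1}\Big(\frac{\gamma_j}2\Big)^{N-j}.
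\end{equation}
Here and below, a term with $M<m$ is understood to be zero.

Several ingredients of (\ref{rect}) have appeared elsewhere. Rectangular Schur functions are known polynomial $\tau$-functions of the NLS-Toda hierarchy \cite{IY}. Characters on classes padded by $2$-cycles were studied for general diagrams in \cite{EO,RZ}. For prime $P$, the extraction of $x^{P-1}$ is the $\mathbb F_P$-integral used in \cite{RV}. What matters for us is that (\ref{rect}) and the Gaussian correlator are values of the same polynomial (\ref{poly}).

\section{Correlators from rectangular Young diagrams}

We begin with the two earlier formulas to which ours should be compared. The character expansion \cite{DFI,MM} reads
\begin{equation}\label{MMf}
C_\mu(N)=\frac1{2^mm!}\sum_{R\,\vdash2m}\chi^R(\mu)\,\chi^R(2^m)\prod_{(i,j)\in R}(N+j-i).
\end{equation}
It runs over $\exp(\Theta(\sqrt m))$ diagrams. The formula of \cite{Kang} is equivalent to
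\begin{equation}\label{Kf}
C_\mu(N)=\frac1{2^mm!}\,
\frac{\partial^l}{\partial t_{\mu_1}\cdots\partial t_{\mu_l}}
(\hat W_{-2})^me^{Nt_0}\Big|_{t=0},
\end{equation}
where
\begin{equation}
\hat W_{-2}=\sum_{i,j\geqslant1}ij\,t_it_j\frac{\partial}{\partial t_{i+j-2}}
+\sum_{i,j\geqslant0}(i+j+2)t_{i+j+2}\frac{\partial^2}{\partial t_i\partial t_j}.
\end{equation}
Its coefficients are not given in closed form, and have to be found by expanding $(\hat W_{-2})^m$ for each $m$.

By (\ref{poly}), the polynomial $C_\mu(N;P)$ is determined by $m+1$ of its values. For a positive integer $N$, choose any odd $P_0>N$ and set
\begin{equation}
P_j=P_0+2j,\qquad M_j=\tfrac12N(P_j-N),\qquad j=0,\dots,m .
\end{equation}
In Lagrange's formula for the value at $P=0$, the node $P_j$ has the weight
\begin{equation}
\prod_{i\neq j}\frac{P_i}{P_i-P_j}=\frac{(-1)^j\prod_{i\neq j}P_i}{2^m\,j!\,(m-j)!}.
\end{equation}
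Inserting (\ref{rect}), we arrive at the formula for an arbitrary $l$-point correlator,
\begin{equation}\label{main}
\boxed{\;C_\mu(N)=\sum_{j=0}^m\frac{(-1)^{m-j}\prod_{i\neq j}P_i}{j!\,(m-j)!}\,
\frac{\chi^{N\times(P_j-N)}(\mu,2^{M_j-m})}{(M_j-m)!\,H_{N,P_j}}\;}
\end{equation}
It has $m+1$ terms for any number of traces. Each term is one character times an explicit product that depends on $\mu$ only through $m$. In exchange, the characters belong to symmetric groups that may be larger than the one in (\ref{MMf}).

For arbitrary complex $N$, (\ref{wick}) gives
\begin{equation}\label{interp}
C_\mu(N)=\sum_{n=1}^{m+l}C_\mu(n)
\prod_{\substack{0\leqslant i\leqslant m+l\\ i\neq n}}\frac{N-i}{n-i}.
\end{equation}
Equations (\ref{main}) and (\ref{interp}) therefore evaluate all coefficients of the polynomial (\ref{Kf}) through at most $(m+1)(m+l)$ rectangular characters.

So far we have used only the degree in (\ref{poly}). The integrality gives $C_\mu(n;P)\equiv C_\mu(n;0)$ modulo $P$. Let $P$ be any odd positive integer and let $N$ be any integer. If $P$ divides $N$, it divides $C_\mu(N)$ by (\ref{wick}). Otherwise $N\equiv n\pmod P$ with $0<n<P$, and with $M=n(P-n)/2$ we obtain
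\begin{equation}\label{cong}
\boxed{\;C_\mu(N)\equiv\frac{(-2)^m\,\chi^{n\times(P-n)}(\mu,2^{M-m})}{(M-m)!\,H_{n,P}}\pmod P\;}
\end{equation}
The right-hand side is an integer by (\ref{poly}). If $N>0$ and $P>(2m-1)!!\,N^{m+l}$, then $0<C_\mu(N)<P$, so the correlator is exactly the least positive residue of this one normalized character.

Two special cases of (\ref{cong}) deserve attention. First, the right-hand side vanishes for $m>M$, so that
\begin{equation}\label{div}
P\text{ divides }C_\mu(N)\quad\text{whenever}\quad|\mu|>n(P-n).
\end{equation}
Second, let $P$ be prime. Then $2$, $h!$ and $\gamma_1,\dots,\gamma_{n-1}$ are invertible modulo $P$. At the threshold degree we have
\begin{equation}\label{top}
C_\mu(n)\equiv u\,\chi^{n\times(P-n)}(\mu)\pmod P,\qquad|\mu|=n(P-n),
\end{equation}
with the explicit nonzero residue $u=(-2)^m/H_{n,P}$.

To illustrate (\ref{main}), take $m=2$, $N=2$ and $P_0=3$. The term $j=0$ vanishes, while $H_{2,5}=-\frac12$ and $H_{2,7}=-\frac1{12}$. Hence
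\begin{equation}
C_\mu(2)=42\,\chi^{2\times3}(\mu,2)-15\,\chi^{2\times5}(\mu,2,2,2).
\end{equation}
By (\ref{frob}), $\chi^{2\times a}(\nu)=[x^a](1-x)\prod_i(1+x^{\nu_i})$, which gives
\[
\begin{array}{c|ccccc}
\mu&(4)&(3,1)&(2,2)&(2,1,1)&(1,1,1,1)\\ \hline
\chi^{2\times3}(\mu,2)&-1&1&-3&1&1\\
\chi^{2\times5}(\mu,2,2,2)&-4&2&-10&2&2\\
C_\mu(2)&18&12&24&12&12
\end{array}
\]
These are the values at $N=2$ of the polynomials $2N^3+N$, $3N^2$, $N^4+2N^2$, $N^3+2N$ and $3N^2$ listed in \cite{Kang}.

\section{Complexity of the correlators}

We measure the cost of a computation in bit operations, as a function of $|\mu|$. Thus $\mu$ is written in unary, and any difficulty we find is not caused by large exponents. For a fixed algebraic number $\xi$ of degree $d$, computing $C_\mu(\xi)$ means finding its rational coordinates in the basis $1,\xi,\dots,\xi^{d-1}$.

We use two known results on the number $\per G$ of perfect matchings of a bipartite graph $G$. Valiant proved that computing $\per G$ is \sP-hard under polynomial-time Turing reductions \cite{Valiant}. The counting exponential time hypothesis \#ETH \cite{Dell} asserts that, for some $c>0$, the solutions of a 3-CNF formula in $v$ variables cannot be counted in time $O(2^{cv})$. Curticapean proved that under \#ETH no algorithm computes $\per G$ in time $2^{o(v)}$ for graphs with $v$ vertices and $O(v)$ edges \cite{Curt}.

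We first record two upper bounds, both of which follow from standard identities. For a fixed positive integer $n$, the polynomial $\Delta^2p_\mu$ in $n$ variables has at most $(2m+2n)^n$ monomials. We can multiply it out factor by factor and apply $L_0$. Together with (\ref{wick}), this computes $C_\mu(\xi)$ in polynomial time for each fixed $\xi\in\mathbb Z$.

For general $N$, let $r_k$ be the multiplicity of $k$ in $\mu$, and put
\begin{equation}
D(\mu)=\prod_k(r_k+1)\leqslant2^l .
\end{equation}
The polarization identity for $\prod_kp_k^{r_k}$ and Heine's determinant formula give
\begin{equation}\label{polar}
C_\mu(n)=\frac1{\prod_{j<n}j!}\sum_{0\leqslant b_k\leqslant r_k}
\prod_k(-1)^{r_k-b_k}\binom{r_k}{b_k}\;
[t^l]\det\Big(L_0\big(x^{i+j}e^{t\sum_kb_kx^k}\big)\Big)_{i,j=0}^{n-1}.
\end{equation}
This sum has $D(\mu)$ terms. The entries may be truncated at order $t^l$, so each term costs polynomial time for $n\leqslant m+l$. By (\ref{interp}), the whole polynomial $C_\mu(N)$ is obtained in time $D(\mu)|\mu|^{O(1)}$.

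For the lower bound we need a family of rectangular characters that can be evaluated without any control of the ratio of the sides. Let $\delta_1,\dots,\delta_s$ be nonzero integers with sum zero, and let $S=\sum_\alpha|\delta_\alpha|$. For integers $y\geqslant1$ and $a\geqslant n>yS$, define
\begin{equation}\label{muy}
\mu^{(y)}=(a+y\delta_1,\dots,a+y\delta_s,\underbrace{a,\dots,a}_{n-s}).
\end{equation}
It has $n$ positive parts and size $na$. Expanding $\Delta$ in (\ref{frob}), we have
\begin{equation}
\chi^{n\times a}(\mu^{(y)})=\sum_{\sigma\in S_n}\sgn(\sigma)\,
\Big[\prod_{i=1}^nx_i^{a+\sigma(i)-i}\Big]\,p_{\mu^{(y)}} .
\end{equation}
Each exponent $a+\sigma(i)-i$ is positive because $a\geqslant n$. There are only $n$ power sums, so each variable takes its power from exactly one of them. The $n-s$ factors $p_a$ go to the fixed points of $\sigma$, in $(n-s)!$ ways. Consequently
\begin{equation}\label{toep}
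\chi^{n\times a}(\mu^{(y)})=(n-s)!\,[\epsilon_1\cdots\epsilon_s]
\det\Big(1+\sum_{\alpha=1}^s\epsilon_\alpha U_\alpha\Big),
\end{equation}
where $U_\alpha$ is the $n\times n$ matrix whose $(i,j)$ entry is $1$ if $j-i=y\delta_\alpha$ and $0$ otherwise.

We expand this Toeplitz determinant in closed walks, following Kac \cite{Kac}. From $\det(1+X)=\exp\tr\log(1+X)$, the coefficient in (\ref{toep}) equals
\begin{equation}
\sum_{\tau\in S_s}\sgn(\tau)
\prod_{\text{cycles }(\alpha_1\cdots\alpha_k)\text{ of }\tau}
\tr(U_{\alpha_1}\cdots U_{\alpha_k}).
\end{equation}
The trace counts the starting points from which the walk with steps $y\delta_{\alpha_1},\dots,y\delta_{\alpha_k}$ stays in $\{1,\dots,n\}$ and closes up. It vanishes unless $\delta_{\alpha_1}+\cdots+\delta_{\alpha_k}=0$. For a cycle $c$ with zero sum, let $w(c)\leqslant S$ be the difference between the largest and the smallest partial sum of $\delta_{\alpha_1},\dots,\delta_{\alpha_k}$. Since $n>yS$, the trace is then $n-yw(c)$. Calling $\tau$ balanced if all its cycles have zero sum, we obtain
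\begin{equation}\label{Q}
\chi^{n\times a}(\mu^{(y)})=(n-s)!\,Q(n,y),\qquad
Q(n,y)=\sum_{\tau\text{ balanced}}\sgn(\tau)\prod_{c\in\tau}\big(n-yw(c)\big).
\end{equation}

Suppose that $E$ of the $\delta_\alpha$ are negative, with absolute values $z_1,\dots,z_E$. Every cycle of a balanced permutation contains a negative entry, so $\deg_yQ\leqslant E$. If there are exactly $E$ cycles, each contains one negative entry $-z_k$, and its width $w(c)$ is $z_k$. Such a permutation has sign $(-1)^{s-E}$. Therefore
\begin{equation}\label{lead}
[y^E]\,Q(n,y)=(-1)^sz_1\cdots z_E\cdot
\#\{\text{balanced $\tau$ with $E$ cycles}\},
\end{equation}
independently of $n$.

We next choose the $\delta_\alpha$ so that (\ref{lead}) counts perfect matchings. The encoding adapts the use of actual and dummy elements in \cite[Section 4.2]{GJ}. Let $G$ be a bipartite graph with $E$ edges and with vertices $1,\dots,q$ on each side. We may assume that no vertex is isolated, so that $q\leqslant E$. With $B=2q+1$, take the following $s=3E$ entries.
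\begin{itemize}
\item Each edge $(i,j)$ gives the entry $-z_{ij}$, where $z_{ij}=6B^3+iB^2+jB+1$.
\item Each left vertex $i$ gives one marked entry $3B^3+iB^2+1$ and $\deg(i)-1$ unmarked entries $3B^3+iB^2$.
\item Each right vertex $j$ gives one marked entry $3B^3+jB$ and $\deg(j)-1$ unmarked entries $3B^3+jB+1$.
\end{itemize}
Their sum is zero, and $S<14EB^3$.

The positive entries lie in $[3B^3,4B^3)$ and each $z_{ij}$ lies in $[6B^3,7B^3)$. In a balanced permutation with $E$ cycles, the cycle through $-z_{ij}$ must therefore contain exactly two positive entries. Adding two positive entries produces no carry from the last three digits in base $B$. The digits at $B^2$ and $B$ force one entry to belong to the left vertex $i$ and the other to the right vertex $j$. The last digit forces them to be both marked or both unmarked.

Each vertex has one marked entry, so the edges that receive marked entries form a perfect matching. Conversely, given a perfect matching, the unmarked entries of each vertex may be assigned to its remaining edges in any order, and each of the $E$ triples has two cyclic orders. Thus (\ref{lead}) becomes
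\begin{equation}\label{per}
[y^E]\,Q(n,y)=(-2)^E\prod_{\text{edges}}z_{ij}
\prod_{\text{vertices }v}(\deg(v)-1)!\;\cdot\per G .
\end{equation}

It remains to recover (\ref{per}) from correlators at one fixed algebraic number $\xi\notin\mathbb Z$. Let $f\in\mathbb Z[x]$ be the minimal polynomial of $\xi$ with denominators cleared, let $d$ be its degree, and let $A$ be the sum of the absolute values of its coefficients. Put $Y=(E+1)S$. We call a prime $P$ admissible if $P>AY^d$ and $f$ has a root modulo $P$.

For an admissible prime, represent such a root by an integer $n_0$ with $|n_0|<P/2$. Since $\xi\notin\mathbb Z$, the polynomial $f$ has no integer root. Hence $f(n_0)$ is a nonzero multiple of $P$, and $|f(n_0)|>AY^d$. This forces $|n_0|>Y$. Setting $n=|n_0|$ and $a=P-n$, we have
\begin{equation}\label{big}
a>n>(E+1)S .
\end{equation}
This is the only step that uses the assumption $\xi\notin\mathbb Z$: it makes both sides of the rectangle in (\ref{top}) large.

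The leading coefficient of $f$ is not divisible by $P$. The coordinates of $C_\mu(\xi)$ are the coefficients of the remainder of $C_\mu$ on division by $f$, so their denominators are prime to $P$. Substituting $n_0$ for $\xi$ gives $C_\mu(n_0)$ modulo $P$, and (\ref{wick}) then gives $C_\mu(n)$ modulo $P$.

We do this for $\mu=\mu^{(y)}$ with $y=1,\dots,E+1$, as (\ref{big}) allows. Since $|\mu^{(y)}|=n(P-n)$, equations (\ref{top}) and (\ref{Q}) yield
\begin{equation}
C_{\mu^{(y)}}(n)\equiv u\,(n-s)!\,Q(n,y)\pmod P .
\end{equation}
The factor $u\,(n-s)!$ is known and invertible, and the $E+1$ values of $y$ are distinct modulo $P$. Interpolation in $y$ therefore gives (\ref{per}) modulo $P$. The prefactor in (\ref{per}) is invertible because $P>S$, so we have found $\per G$ modulo $P$. As $\per G\leqslant2^E$, its residues at $E$ admissible primes determine it.

Enough small admissible primes exist. By Landau's prime ideal theorem \cite{Landau}, the number of prime ideals of $\mathbb Q(\xi)$ with norm at most $X$ is asymptotic to $X/\log X$. All but $O(\sqrt X)$ of them have prime norm, and at most $d$ have the same prime norm. With finitely many exceptions, reduction of $\xi$ modulo an ideal of prime norm $P$ gives a root of $f$ modulo $P$. For large $X$, at least $X/(2d\log X)$ primes up to $X$ thus admit a root. It follows that there are $E$ admissible primes of size $O(Y^{d+1})$, where the constant depends only on $\xi$.

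Since $Y=O(E^5)$, these primes and the roots can be found by direct search in polynomial time. We have thus computed $\per G$ in polynomial time from $E(E+1)$ values $C_\mu(\xi)$, each with
\begin{equation}\label{size}
|\mu|<P^2=E^{O(1)},\qquad D(\mu)\leqslant2^{3E}(n+1)=2^{O(E)} .
\end{equation}
By (\ref{size}), an algorithm for $C_\mu(\xi)$ with running time $D(\mu)^{o(1)}|\mu|^{O(1)}$ would compute $\per G$ in time $2^{o(E)}$. Combining this with the upper bounds and the results of \cite{Valiant,Curt}, we reach the following dichotomy.

\begin{quote}\itshape
Let $\xi$ be a fixed algebraic number. If $\xi\in\mathbb Z$, the correlators $C_\mu(\xi)$ can be computed in time polynomial in $|\mu|$. If $\xi\notin\mathbb Z$, computing them is \sP-hard. In that case they can be computed in time $D(\mu)|\mu|^{O(1)}$, but not in time $D(\mu)^{o(1)}|\mu|^{O(1)}$ unless \textup{\#ETH} fails.
\end{quote}

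Taking $\xi=\frac12$, we see that the same lower bounds hold for the polynomial $C_\mu(N)$ itself. Up to explicit factors, its coefficients are the symmetrized coefficients of $(\hat W_{-2})^m$ that enter the formula of \cite{Kang}. Computing these is therefore \sP-hard as well.

\section{Summary}

We have placed the Gaussian correlators in a one-parameter family of integer polynomials (\ref{poly}), whose values at odd integers $P>N$ are normalized rectangular characters (\ref{rect}). The bound on the degree leads to the formula (\ref{main}), in which $m+1$ rectangles take the place of all Young diagrams with $2m$ boxes and no power of $\hat W_{-2}$ has to be expanded. The integrality leads to the congruence (\ref{cong}) with a single rectangle, and to the divisibility property (\ref{div}).

Through this congruence, the correlators at any fixed algebraic $N\notin\mathbb Z$ compute the permanent. Unless all \sP\ problems are solvable in polynomial time, the integers are thus exactly the algebraic values of $N$ at which all correlators can be evaluated in polynomial time. For the other values, and assuming \#ETH, the factor $D(\mu)$ in the cost is optimal up to a constant power. We have not determined the optimal cost as a function of $|\mu|$ alone, nor the corresponding classification for the $\beta$-deformed model.

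\end{document}
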